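# Every closed orientable hyperbolic surface is an origami

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed orientable hyperbolic surface embeds isometrically in $\mathbb H^3$ as a polyhedron. In each genus $g$, a single triangulation with polynomially many vertices realizes the whole moduli space. We also show that some surfaces of genus $g$ need only $O(g/\log g)$ vertices, whereas random covers of a fixed genus-two surface need at least $c\,g\log g/\log\log g$.

## 1. Introduction

Closed surfaces are assumed connected and orientable; nonorientable ones do not embed in $\mathbb H^3$. An *origami embedding* of a hyperbolic surface $X$ is an embedding $X\to\mathbb H^3$ that maps each triangle of a finite geodesic triangulation isometrically onto a geodesic triangle. Let $v(X)\le\infty$ be the least number of vertices of such an embedding.

**Previous results.** Zou [Z] constructed a genus-two example with the minimum possible 10 vertices, and raised the question of which hyperbolic structures can be realized. Rajwani [R] constructed an example with $5g+3$ vertices in each genus $g\ge2$. Both constructions are computer-assisted, and neither prescribes the metric.

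In Euclidean space, Burago and Zalgaller [BZ] realized every piecewise flat metric, with no uniform bound on the number of vertices. Lazarus and Tallerie [LT] found one triangulation realizing all flat tori. Doyle, Lander, Schwartz and Trettel [DLST] reduced its size to 8 vertices.

**New results.**

**Theorem A.** There is an absolute constant $C$ with the following property. For every $g\ge2$ there is a triangulation $\mathcal T_g$ with at most $g^C$ vertices such that every closed hyperbolic surface of genus $g$ has an origami embedding of combinatorial type $\mathcal T_g$.

No lower bound on the systole is assumed.

**Theorem B.** For every $g\ge 2$ there is a closed hyperbolic surface $X$ of genus $g$ with $v(X)=O(g/\log g)$.

This improves the order of growth in [R]. It matches the bound of McMullen, Schulz and Wills [MSW], which to our knowledge is the best known even for polyhedra with no metric constraint.

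**Theorem C.** Fix a closed hyperbolic surface $X_0$ of genus two. Let $X$ be the cover defined by a uniformly random homomorphism $\pi_1X_0\to S_n$. There is $c=c(X_0)>0$ such that, with probability tending to $1$, the surface $X$ is connected of genus $g=n+1$ and
$$v(X)\ge c\,\frac{g\log g}{\log\log g}.$$

Thus there are no universal triangulations of size $O(g)$, although moduli space has dimension $6g-6$. We do not determine the optimal exponent in Theorem A.

**Methods and credit.** Section 2 turns a nearly homothetic smooth map into an exact origami. It combines the lifting of circumcentres from [BZ], Brehm's reflection trick [B], and perturbed nets as in [BDG]. Section 3 builds the smooth map using Nash–Kuiper corrugations [N, K, CDS]. Section 5 inscribes a version of the doubling construction of [MSW] in the sphere at infinity and caps its cusps. Section 6 is a counting argument in the spirit of [GPY]. No computer calculation is used.

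## 2. Folding along a Voronoi diagram

Write $|pq|$ for distance. A *kite* is a union of two triangles $A\Omega\Omega'$ and $B\Omega\Omega'$ that are mirror images in the line $\Omega\Omega'$.

**Lemma 2.1.** Consider a kite of constant curvature $\le0$. Suppose that points $a,b,w,w',w''$ in the 3-space of the same curvature satisfy
$$|aw|=|bw|=|A\Omega|,\qquad |aw'|=|bw'|=|aw''|=|bw''|=|A\Omega'|,$$
$$|ww'|<|ww''|=|\Omega\Omega'|.$$
Then there are a point $P$ inside $\Omega\Omega'$ and a map of the kite that sends $A,B,\Omega,\Omega'$ to $a,b,w,w'$ and is isometric on the four triangles obtained by joining $P$ to $A$ and $B$.

*Proof.* Map the two halves isometrically to $aww''$ and $bww''$. The bisector plane of $w'$ and $w''$ contains $a,b$ and strictly separates $w$ from $w''$. Reflect the part containing $w''$ in this plane. ∎

Let $0<\mu<1/100$ and $\lambda=\sqrt{1-\mu^2}$. Let $\iota:\mathbb R^2\to\mathbb R^3$ be the standard inclusion. For the rest of this section, an oriented hyperbolic surface and $\mathbb H^3$ have been rescaled by the same factor. Let $Y$ be a compact subsurface and $f:Y\to\mathbb H^3$ a smooth map. We call the following data *$\eta$-flat*.

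- **(F1)** The curvature lies in $[-\eta,0)$, and the injectivity radius at points of $Y$ is at least $1/\eta$. The boundary circles have constant geodesic curvature of size at most $\eta$, and disjoint collars of width $1/\eta$.
- **(F2)** For each $x\in Y$ there are positively oriented normal coordinates at $x$ and $f(x)$ in which $|df-\lambda\iota|\le\eta$ within distance $20$ of $x$.
- **(F3)** Each boundary circle carries equally spaced points $A_1,M_1,A_2,M_2,\dots$, with spacing within $\eta$ of $1/2$. We are given points $m_i$ with $|f(A_i)m_i|=|f(A_{i+1})m_i|=|A_iM_i|$. Each $m_i$ is within $\eta$ of the point at distance $\mu/2$ from $f(M_i)$ along the positive normal.

Let $Y^\flat$ be obtained from $Y$ by replacing each boundary circle with the geodesic polygon $A_1M_1A_2M_2\cdots$.

**Proposition 2.2.** There are absolute constants $\mu,\eta>0$ such that $\eta$-flat data yield a map $S:Y^\flat\to\mathbb H^3$ with these properties.

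1. $S$ is isometric on each triangle of a geodesic triangulation with $O(\operatorname{area}Y)$ triangles.
2. The boundary vertices are exactly the $A_i$ and $M_i$, with $S(A_i)=f(A_i)$ and $S(M_i)=m_i$.
3. In the coordinates of (F2), $|S-\iota|\le1$ and $|dS-\iota|\le1/100$ within distance $5$ of $x$.

*Proof.* **Sites.** Extend the $A_i$ to a maximal $0.9$-separated subset of $Y$. Call its points *sites*.

Regard the $A_i$ as already placed. Move the other sites one at a time, each by at most $0.01$, so that each is at distance at least $c_0$ from every circle of radius at most $2$ through three previously placed sites. Only boundedly many circles are relevant, and each excludes area $O(c_0)$. So this is possible for an absolute $c_0>0$.

The sites are now $0.88$-separated and $0.91$-dense. For small $\eta$, sites other than the $A_i$ are at distance at least $0.7$ from $\partial Y$. Near the boundary, the Voronoi diagram therefore consists only of the bisectors through the $M_i$. We end these edges at the $M_i$. Joining each Voronoi edge to its two sites tiles $Y^\flat$ by $O(\operatorname{area}Y)$ kites.

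For small $\eta$, each Voronoi vertex has exactly three nearest sites, and each Voronoi edge has length at least an absolute constant $c_1>0$. Otherwise a limit as $\eta\to0$ gives four distinct sites on a Euclidean circle of radius at most $1$. They are not all boundary sites, since those become collinear. The one placed last then violates the choice of $c_0$. Note that $c_1$ does not depend on $\mu$.

**The map.** Send each site $A$ to $f(A)$ and each $M_i$ to $m_i$. If a Voronoi vertex is at distance $R$ from its three sites, send it to the point at distance $R$ from their three images, on the positive side. Fill in each kite by Lemma 2.1. We must show that these steps are possible and give (3).

**The flat model.** First let the curvature be zero and $f=\lambda\iota$. An endpoint $\Omega$ of a Voronoi edge, at distance $R$ from its sites, goes to $(\lambda\Omega,\mu R)$. This formula also covers $\Omega=M_i$.

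Choose coordinates on a kite with $A,B=(0,\pm\alpha)$, $\Omega=(t,0)$ and $\Omega'=(t',0)$, where $|t'|\ge|t|$. Then $|t'|\ge c_1/2$. Identify the $xz$-plane with $\mathbb C$. The images of $\Omega,\Omega'$ are
$$w=\lambda t+i\mu R,\qquad w'=\lambda t'+i\mu R',$$
where $R=\sqrt{t^2+\alpha^2}$ and $R'=\sqrt{t'^2+\alpha^2}$. Since $|R-R'|<|t-t'|$, we have $|ww'|<|\Omega\Omega'|$.

The maps
$$\Phi_\pm(x,y)=\bigl(x,\ \lambda y,\ \pm\mu(\alpha-|y|)\bigr)$$
are isometric on each half of the kite and send $A,B$ to their prescribed images. We have $\Phi_+(\Omega)=t+i\mu\alpha$, which has the same modulus as $w$. A direct calculation gives
$$\frac{w}{t+i\mu\alpha}=e^{i\varphi},\qquad \sin\varphi=\frac{\mu t}{R+\lambda\alpha},\qquad\cos\varphi>0 .$$
Hence $\varphi=O(\mu)$. In Lemma 2.1 take $w''=e^{i\varphi}(t'+i\mu\alpha)$.

On the unreflected part, the resulting map is $\Phi_+$ followed by rotation through $\varphi$ about the $y$-axis. The reflecting plane contains that axis. So on the reflected part the map is $\Phi_-$ followed by the rotation taking $t'-i\mu\alpha$ to $w'$. Both of these points are $t'+O(\mu)$, so the rotation angle is $O(\mu/c_1)$.

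Thus $|dS-\iota|=O(\mu/c_1)$. Fix $\mu$ so that this is less than $1/200$.

**Small $\eta$.** In the flat model, $w''$ and the images of the Voronoi vertices are transverse intersections of three spheres, because none lies in the plane of the three centres. These intersections, the strict inequality in Lemma 2.1, and the reflecting plane all persist and vary continuously under perturbation.

Any sequence of kites with $\eta\to0$, together with their neighbouring sites, has a subsequence converging to a flat model. Hence the construction and the estimates hold for all sufficiently small $\eta$. ∎

## 3. A smooth model with polynomial bounds

Fix $\mu,\lambda,\eta$ as above, and an absolute constant $\varepsilon\ll\eta$. Let $(X,h)$ be a closed hyperbolic surface of genus $g$.

A positive number is *controlled* if it lies between $g^{-C}$ and $g^C$, with $C$ independent of $X$ and $g$. A smooth map or tensor is *controlled* if it and each of its derivatives are bounded by $g^C$, where $C$ may depend on the order of the derivative. For a diffeomorphism we require the same of its inverse. A map $F$ to Euclidean 3-space is *separated* if
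$$|F(x)-F(y)|\ge g^{-C}\min\{1,d(x,y)\}.\tag{1}$$
Control is preserved by a bounded number of products, compositions, cutoffs at controlled scales, and inversions with controlled Jacobian.

Every simple closed geodesic of length $\ell<1/10$ has Fermi coordinates $(t,s)$, with $s\in\mathbb R/\ell\mathbb Z$ and $h=dt^2+\cosh^2t\,ds^2$. By the collar lemma [Bu], the regions $\ell\cosh t\le2$ are disjoint embedded annuli.

Let $Z$ be the complement of the collars $\ell\cosh t<1$. Its area is $O(g)$, and the injectivity radius on $Z$ has an absolute lower bound. Number the collars by $j$, and put $\theta=2\pi s/\ell$.

### 3.1 The thick part

**Lemma 3.1.** There is a controlled separated embedding $G:Z\to\mathbb R^3$ such that, within distance $1/20$ of the boundary circle on the side $\pm t>0$ of the $j$-th collar,
$$G=\bigl(10j+\cos\theta,\ \pm(3+\sin\theta),\ -d(\cdot,\partial Z)\bigr).$$
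The rest of $G(Z)$ lies in $z<-1/20$. The direction of $s$ is chosen so that the positive normal points out of these cylinders.

*Proof.* **A Morse function.** Let $u_0$ equal $d(\cdot,\partial Z)$ within distance $0.3$ of $\partial Z$, cut off to zero by distance $0.6$. Put $u=u_0+\sum\chi_iq_i$, with the following choices.

The $\chi_i$ are $O(g)$ uniform bump functions in coordinate discs of bounded overlap. They vanish within $0.1$ of $\partial Z$, and the interiors of the sets $\{\chi_i=1\}$ cover the points at distance at least $0.2$ from $\partial Z$. The $q_i$ are quadratic polynomials whose coefficients are independent and uniform in a fixed small interval about $0$.

Then $|\nabla u|\ge1/2$ within $0.3$ of $\partial Z$. At every other point the 2-jet of $u$ is bounded and has bounded density, so
$$\Pr\bigl(|\nabla u|\le\tau,\ |\det\nabla^2u|\le\tau\bigr)=O(\tau^{5/2}).$$
A union bound over a sufficiently fine net of $O(g/\tau^2)$ points gives a choice of $u$ with $|\nabla u|+|\det\nabla^2u|\ge\tau/2$ everywhere, for a controlled $\tau$.

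By the inverse function theorem and the Morse lemma, the critical points have disjoint controlled Morse charts of controlled radius. In particular there are polynomially many. Adding small bumps that are constant near the critical points, we make the critical values differ by controlled amounts.

Outside controlled neighbourhoods of the critical points, $|\nabla u|$ has a controlled lower bound. There each level set is a single graph in every sufficiently small controlled box that it meets. Hence all level curves have polynomially bounded length.

**Standard pieces.** Choose a controlled $\sigma$ that is much smaller than the chart radii and the gaps between critical values. For a critical point $p$, let $N_p$ be the component of $\{|u-u(p)|\le2\sigma^2\}$ containing $p$. By orientability it is a disc or a pair of pants.

There is a controlled diffeomorphism from $N_p$ to a fixed model disc or pair of pants, taking level curves to level curves. For a disc, rescale the Morse chart by $1/\sigma$. For a pair of pants, do the same within chart distance $10\sigma$ of $p$. What remains is two strips foliated by level arcs of controlled length. Map these to the model strips level by level, using a controlled positive speed with the prescribed values near the ends and the required integral.

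Now delete from $Z$ the smaller pieces defined by $|u-u(p)|<\sigma^2$. The remainder is a union of annuli without critical points. Each has controlled coordinates $(u,\vartheta)$, where $\vartheta$ is normalized arclength along level curves, measured from one gradient line.

**Assembly.** Fix embeddings of the two models whose ends are downward-pointing unit cylinders, with level curves as cross-sections. Place disjoint copies in a row, one for each $p$, away from the boundary cylinders and below $z=-1$. Use mirror images where necessary so that all positive normals point outward.

Join the ends in pairs, as the annuli prescribe, by unit tubes about well-separated curves of bounded curvature and polynomial length. To find such curves, let each descend vertically to its own horizontal layer, travel there avoiding the other vertical segments, and rise again.

Map each annulus to its tube, with the longitudinal coordinate a monotone function of $u$. The angular coordinate is already prescribed near the two ends. The two prescriptions have the same degree in $\vartheta$, say $+1$, because all normals point outward. Lift them to $\mathbb R$ and interpolate each with $\vartheta$, using a cutoff in $u$. Convex combinations preserve a lower bound on the $\vartheta$-derivative, so the result is a controlled diffeomorphism. The assembled map is controlled and separated. ∎

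### 3.2 The collars

Use the upper half-space model with metric $e/z^2$, where $e$ is Euclidean. Choose a small controlled $r$ such that $rG$ is $\frac14$-Lipschitz and $|rG|\le\varepsilon$. We also take $r$ smaller than any absolute constant needed below.

On $Z$, put $F=(0,0,1-r)+rG$. We extend $F$ over each collar so that $t\mapsto-t$ corresponds to reflection in $y=0$. The two circles to be joined have radius $r$ and centres $6r$ apart.

An *arch* is a smooth symmetric $\cap$-shaped curve in the plane $x=10jr$, with vertical ends $6r$ apart, length at most $20r$, and curvature at most $0.4/r$. We use one fixed shape, scaled by $r$.

**Case $\ell\ge r^2$.** Map the collar to a tube about an arch, with longitudinal speed $O(r)$. Let its radius decrease from $r$ to $r^3$ as $\ell\cosh t$ decreases from $1$ to $1/2$, and equal $r^3$ further in. This extension is controlled and $O(r)$-Lipschitz.

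**Case $\ell<r^2$.** Put $t_0=100\ell$, and define $t_1>t_0$ by $\lambda\ell\cosh t_1=2\pi r$. Call the two annuli $t_0\le|t|\le t_1$ *necks*. We describe the side $t>0$, with horizontal coordinates centred on the axis of its circle.

For a curve $\gamma:\mathbb R/\ell\mathbb Z\to\mathbb R^2$, put $\gamma^0=\sqrt{1+|\gamma|^2}$. Regard $(\gamma^0,\gamma)$ as a curve in the hyperboloid model of $\mathbb H^2$, and define
$$T_\gamma(t,s)=\left(\frac{R\,\gamma(s)}{\gamma^0(s)+\tanh t},\ \frac{R}{\gamma^0(s)\cosh t+\sinh t}\right).\tag{2}$$
This places the curve in the hemisphere of radius $R$ and moves it a distance $t$ along perpendicular geodesics. The induced hyperbolic metric is therefore
$$dt^2+\cosh^2t\,|\gamma'|^2_{\mathbb H^2}\,ds^2 .\tag{3}$$
If $|\gamma|\le\ell$ and $|\gamma'|\le2$, differentiation gives, with $z$ the height of $T_\gamma$,
$$\partial_tT_\gamma=z\bigl((0,0,-1)+O(\ell)\bigr),\qquad \partial_sT_\gamma=z\cosh t\,\bigl((\gamma',0)+O(\ell)\bigr).\tag{4}$$

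On the neck put $F=T_\gamma$ with $\gamma=\frac{\lambda\ell}{2\pi}(\cos\theta,\sin\theta)$. Choose $R$ so that $z=1$ at $t=t_1$. The image is a nearly vertical surface of revolution, with Euclidean radius
$$\varrho(t)=r\,\frac{\gamma^0+\tanh t_1}{\gamma^0+\tanh t}\in[r,2r].$$
Also $R\ell=O(r)$. Let $z_0$ be the height at $t=t_0$.

Map the annulus between $\partial Z$ and $t=t_1$ to the vertical cylinder of radius $r$ with $1-r\le z\le1$. Use vertical speed at most $\lambda$, and equal to $\lambda$ near $t_1$.

Give the core annulus $|t|\le t_0$ the metric $z_0^2h$. It is then nearly a flat cylinder, with circumference about $2\pi\varrho(t_0)/\lambda$ and length between $1000r$ and $O(r)$. Map it to the tube of radius $\varrho(t_0)$ about an arch joining the tops of the two necks. Use longitudinal speed $\lambda$ near the ends, at most $\lambda$ on the straight parts, and at most $\lambda/2$ on the curved part. The circumferential stretch is $\lambda\cosh t_0/\cosh t=\lambda+O(\ell^2)$.

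**Summary.** Let $Y$ be the complement of the open necks. Define a continuous function $\omega$ to be the height $z\circ F$ on each neck, $z_0$ on each core annulus, and $1$ elsewhere. Put $\hat h=\omega^2h$. The construction has these properties.

- **(a)** $F$ is separated on $(X,\hat h)$ and controlled on $(Y,\hat h)$. The area of $(Y,\hat h)$ is controlled, and its injectivity radius and boundary collar widths have controlled lower bounds.
- **(b)** On $Y$ we have $z\circ F=(1+O(\varepsilon))\omega$ and $F^*e\le(\lambda^2+\varepsilon)\hat h$.
- **(c)** On a controlled neighbourhood of $\partial Y$ in $Y$ we have $F^*e\ge(\lambda^2-\varepsilon)\hat h$.

These bounds are uniform as $\ell\to0$. The necks become longer, but their radii stay in $[r,2r]$.

### 3.3 Corrugation

**Lemma 3.2.** The map $F$ can be changed on $Y$, away from a controlled neighbourhood of $\partial Y$, so that (a) and the height estimate in (b) still hold, and $F^*e=(\lambda^2+O(\varepsilon))\hat h$ on $Y$.

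*Proof.* The form $D=(\lambda^2+2\varepsilon)\hat h-F^*e$ lies between $\varepsilon\hat h$ and $2\hat h$. On the neighbourhood in (c) it is at most $3\varepsilon\hat h$. Let $\chi$ be a controlled cutoff that vanishes near $\partial Y$ and equals $1$ outside that neighbourhood. It suffices to add $\chi^2D$ to the induced metric, with error $O(\varepsilon)$.

On a compact set of positive definite forms $Q$ on $\mathbb R^2$, one can write $Q=\sum c_i(Q)^2l_i^2$ with finitely many fixed linear forms $l_i$ and smooth functions $c_i$ [N]. Take a controlled cover of $Y$ by nearly isometric charts, divided into boundedly many disjoint families. A partition of unity by squares then writes $\chi^2D$ as a sum of a *bounded* number of terms $a^2d\psi^2$. In each term $a$ is controlled and supported in a disjoint union of charts, and $\psi$ is linear in each chart. We add these terms one at a time.

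For $b\in\mathbb R$, define $\beta=\beta(b)$, of the same sign as $b$, and $\tau=\tau(b,t)$ by
$$\int_0^{\tau}\sqrt{1+\beta^2\cos^2x}\,dx=t\sqrt{1+b^2},\qquad\tau(b,2\pi)=2\pi .$$
Near zero, $\beta^2=2b^2+\cdots$ is analytic in $b^2$, so $\beta$ is smooth. The functions $\Gamma_1=\tau-t$ and $\Gamma_2=\beta\sin\tau$ are smooth, are $2\pi$-periodic in $t$, and vanish at $b=0$. Their derivatives grow at most polynomially in $b$. Moreover
$$(1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+b^2,\qquad 1+\partial_t\Gamma_1\ge2/\pi .\tag{5}$$
The inequality holds because the mean of the integrand is at least $2/\pi$ times its maximum.

Let $\nu$ be the unit normal of $F$. Put $\xi=dF(\nabla\psi)/|\nabla\psi|^2$, using the metric $F^*e$, and put $b=a/|\xi|$. Define
$$F_N=F+\tfrac1N\bigl(\Gamma_1(b,N\psi)\,\xi+\Gamma_2(b,N\psi)\,|\xi|\,\nu\bigr).$$
Then $F_N-F=O(g^C/N)$ and
$$dF_N=dF+(\partial_t\Gamma_1\,\xi+\partial_t\Gamma_2\,|\xi|\nu)\,d\psi+O(g^C/N).$$
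Since $\langle dF(\cdot),\xi\rangle=|\xi|^2d\psi$, the identity in (5) gives $F_N^*e=F^*e+a^2d\psi^2+O(g^C/N)$.

It remains to check (1). Take a coordinate ball of sufficiently small controlled radius $\rho$, independent of $N$, that meets the support of $a$. Let $L$ be the value of $dF$ at its centre. For large controlled $N$, the inequality in (5) gives
$$\langle dF_N(v),Lv\rangle\ge\tfrac12|Lv|^2$$
throughout the ball. Integration along segments proves (1) for nearby pairs. For all other pairs it follows from (1) for $F$ and the bound on $F_N-F$.

So a controlled $N$ suffices at each of the boundedly many steps. ∎

## 4. Proof of Theorem A

### 4.1 An origami with polynomially many triangles

Let $k$ be a large controlled even integer.

On each neck, replace the circle $\gamma$ by the following unit-speed geodesic $2k$-gon $\gamma_*$ in $\mathbb H^2$. Put $\gamma_*(i\ell/k)=\gamma(i\ell/k)$. Let $\gamma_*((i+\frac12)\ell/k)$ be the outer of the two points at distance $\ell/2k$ from both neighbouring vertices. These points exist because $\gamma$ has speed $\lambda<1$.

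The new vertex is displaced outward from $\gamma$ by $(\mu+O(1/k+\ell))\,\ell/2k$. Furthermore
$$|\gamma_*-\gamma|=O(\ell/k),\qquad|\gamma_*'-\gamma'|\le2\mu.\tag{6}$$
By (3), $T_{\gamma_*}$ maps each of the $2k$ longitudinal strips of the neck isometrically into a geodesic plane.

On both boundary circles of the neck, let $A_i$ and $M_i$ be the points with $s=i\ell/k$ and $s=(i+\frac12)\ell/k$. Put $m_i=T_{\gamma_*}(M_i)$.

All boundary circles of a given component of $Y$ have the same $\hat h$-length, which is comparable to $r$. Call this length $k\delta$. If $Y=X$, take $\delta=r/k$. Rescale the component and $\mathbb H^3$ by the constant factor $\omega/\delta$.

By Lemma 3.2, $F$ pulls the hyperbolic metric back to $(\lambda^2+O(\varepsilon))h$. By (a), the rescaled data are therefore $\eta$-flat once $k$ is a large enough controlled number. Proposition 2.2 gives $S$ on $Y^\flat$.

The rest of $X$ consists of $2k$ geodesic quadrilaterals per neck. On these put $S=T_{\gamma_*}$. The two definitions agree on common edges, since both are isometric there and agree at the endpoints. Thus $S$ is isometric on each of $g^{O(1)}$ triangles.

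**Injectivity.** Proposition 2.2(3), together with (2), (6) and $R\ell=O(r)$, gives the Euclidean estimate $|S-F|=O(r/k)$.

There is a controlled $\rho$, independent of $k$, such that on every $\hat h$-ball of radius $\rho$ the differential $dF$ is within $1/50$ of one linear isometry $L$. Here we use normal coordinates scaled by the value of $\omega$ at the centre. This follows from Lemma 3.2 on $Y$ and from (4) on the necks. It holds across $\partial Y$ because the two one-sided differentials there differ by $1-\lambda+O(\ell)$.

By Proposition 2.2(3), (4) and (6), we have $|dS-L|\le1/10$ almost everywhere on the ball. The ball is convex in these coordinates, so $S$ is injective on it.

If $S(x)=S(y)$, then $|F(x)-F(y)|=O(r/k)$. For a large controlled $k$, inequality (1) puts $x$ and $y$ in one such ball. Hence $x=y$, and
$$v(X)\le g^{O(1)}.$$

### 4.2 One triangulation for all surfaces

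We use two published results.

- A triangulated closed surface of genus $g$ with $n$ simplices has a piecewise linear system of $2g$ loops, of total complexity $O(gn)$, that cuts it into the standard $4g$-gon [LPVV].
- Suppose the boundary of a simplicial disc is mapped homeomorphically, and linearly on edges, to the boundary of a convex polygon. If no interior edge has both ends on one side of the polygon, the map extends to a straight-line embedding of the disc [F].

Let $T$ be the triangulation from §4.1. Cutting and subdividing turns it into a simplicial disc with at most $m$ vertices and exactly $m'$ edges on each of its $4g$ sides. We may take $m,m'=g^{O(1)}$ to depend only on $g$.

Fix a strictly convex $4gm'$-gon $\Pi$ with corners at distinct heights and with the standard side identifications. Draw horizontal lines through its corners, and $m$ further lines between each two consecutive ones. On each resulting chord, mark the two ends and $3m$ interior points. Mark the top and bottom corners too, and draw all segments between marked points.

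These segments define a cell decomposition of the quotient surface. It has polynomial size and depends only on $g$. Refine it to a simplicial triangulation, and let $\mathcal T_g$ be the barycentric subdivision of that triangulation.

Now draw the disc obtained from $T$ in $\Pi$, with straight edges and with vertices at distinct heights. Each horizontal line through a vertex meets the drawing in at most $3m$ points. Slide these lines onto the fixed lines, and these points onto marked points, preserving their orders and fixing the corners. Keep the pieces of edges between consecutive lines straight. No crossings arise.

Hence a homeomorphism carries the 1-skeleton of $T$ onto a subcomplex of $\mathcal T_g$. Each triangle becomes a simplicial disc. Because of the barycentric subdivision, each edge becomes a path without chords.

Place the vertices of each such path along the corresponding edge of $S(X)$. Apply the second result to each face of $S(X)$ in the Klein model. This subdivides the origami geodesically into the combinatorial type $\mathcal T_g$. ∎

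## 5. Proof of Theorem B

### 5.1 Ideal polyhedra of large genus

**Lemma 5.1.** For $q\ge2$ and $j\ge0$ there is an embedded closed polyhedral surface in $\mathbb R^3$ with convex faces, with $n=4q2^j$ vertices, and of genus
$$g_j=jq2^{j-1}-2^j+1.$$
Its vertices lie on $y=x^2$ and have distinct $x$-coordinates. They are partitioned among $n/4$ *marked* quadrilateral faces such that:

1. each marked face lies in a nonvertical plane with all other vertices strictly above it;
2. the vertices of each marked face form two pairs, each pair consecutive in the $x$-order.

*Proof.* For $j=0$ take the boundary of the convex hull of the points $(\pm t,t^2,-t)$, for $t=1,\dots,2q$. Mark the faces with $x$-coordinates $\pm(2i-1),\pm2i$.

For the inductive step apply the affine map
$$(x,y,z)\mapsto\bigl(x+c,\ y+2cx+c^2,\ z-M(x+c)\bigr).$$
It preserves all the hypotheses. Choose $c$ to make all $x$-coordinates positive. Then choose $M$ so large that two further conditions hold. First, the $(y,z)$-projections of the vertices lie on a strictly convex graph, which is possible because $-\sqrt y$ is strictly convex. Second, each marked plane $z=\alpha x+\beta y+\gamma$ has $\alpha<0$.

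Moving from a marked face in the negative $x$-direction now goes strictly below its plane. So the prisms swept out by the marked faces meet the surface only in their bases. They are also pairwise disjoint, since otherwise one base would meet the prism of another.

Reflect the surface in $x=0$. Remove the marked faces and their mirror images, and join corresponding holes by the sides of these prisms. The genus becomes $2g_j+q2^j-1=g_{j+1}$.

In each prism, mark the two sides over the consecutive pairs. Property 1 follows from the convexity of the graph, and property 2 is immediate. ∎

Move each vertex to $(x,x^2+\epsilon z^2,z)$ for small $\epsilon>0$, after a small generic change of its $z$-coordinate. Triangulate the faces without new vertices. In each marked quadrilateral use the diagonal on the lower convex hull. Embeddedness of a simplicial complex is an open condition, so the surface stays embedded.

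The region $y>x^2+\epsilon z^2$ is projectively equivalent to the Klein model. We have therefore obtained an embedded *ideal* polyhedral surface in $\mathbb H^3$.

Label each marked quadrilateral $1234$, with diagonal $13$. Assign the face $134$ to vertex $4$, and the face $123$ to vertices $1,2,3$. Then:

**(∗)** Every ideal vertex has an assigned incident face, and all its neighbours outside that face lie strictly on one side of the plane of the face. We call this the *inner* side; it depends only on the face.

### 5.2 Adjustable caps

**Lemma 5.2.** In genus $1$ and in genus $2$ there is a compact polyhedral surface $B$ in upper half-space, with one boundary polygon $\Lambda$, having these properties.

1. The union of $B$ with the cone from $\infty$ over $\Lambda$ is embedded, and all its finite vertices have angle $2\pi$.
2. The coordinate $y$ has a unique minimum $v^-$ and a unique maximum $v^+$ on $\Lambda$. Both are vertices in the plane $x=0$. The two open arcs between them lie in $x<0$ and $x>0$ respectively.
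3. Every sufficiently small change of the boundary angles of $B$ is realized by a small motion of its interior vertices, keeping $\Lambda$ fixed and all interior angles equal to $2\pi$.

*Proof.* Apply §§3–4.1 to a fixed once-punctured hyperbolic surface of finite area, with the cusp in place of a neck. Write the cusp metric as $dt^2+e^{-2t}ds^2$, where $t\ge0$ and $s$ has period $2\pi r/\lambda$. Replace (2) by $T_\gamma(t,s)=(\gamma(s),e^t)$, where $\gamma$ and $\gamma_*$ are now Euclidean curves. The argument is otherwise unchanged.

Let $B$ be the compact part below the folded cusp. This gives property 1. Since $k$ is even, two opposite outer vertices of $\gamma_*$ give property 2.

For property 3, develop the boundary polygon in $\mathbb H^2$ with its old side lengths and the new angles. Its holonomy changes slightly. The product-of-commutators map to $\mathrm{PSL}_2(\mathbb R)$ is a submersion at representations with trivial centralizer [G]. So a nearby representation of the free group $\pi_1B$ has this boundary holonomy.

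Move the developed vertices of a triangulation slightly and equivariantly for this representation, placing the boundary vertices on the new polygon. This gives a nearby hyperbolic structure with the required boundary.

Keep the images in $\mathbb H^3$ of the sites and of the $M_i$. Recompute the circumcentres in the new structure and repeat the construction of Proposition 2.2. As shown there, every step persists and varies continuously. (We choose the punctured surface with systole greater than $1/10$, so that it has no other necks.) ∎

Fix a compact neighbourhood $\mathcal N$ of the interior vertex positions of each cap on which the union in property 1 stays embedded.

### 5.3 Attaching the caps

We replace the ideal vertices by caps one at a time, beginning with all vertices labelled $4$. With this order, whenever a vertex $v$ is treated, the only currently assigned face containing $v$ is its own. Call that face $uu'v$.

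Fix an interior point $o$ of the edge $uu'$. Move $v$ to the finite point at a large distance $t$ from $o$ along the ray $ov$. Place a cap by an isometry so that, in the coordinates of the cap:

- this point is $v^-$, and $o$ is vertically above it;
- the face lies in the plane $y=y(v^-)$, with inner side $y<y(v^-)$;
- $u$ lies in $x<0$ and $u'$ lies in $x>0$.

Replace the face by four pieces: the cap $B$, the cone from $u$ over the arc of $\Lambda$ in $x\le0$, the cone from $u'$ over the other arc, and the triangle $uu'v^+$.

As $t\to\infty$ there are two useful limits. In the original Klein model, $B$ shrinks to $v$. In the coordinates of the cap, all other old vertices tend to $\infty$.

In cap coordinates the plane $uu'v^+$ also tends to $y=y(v^+)$. Indeed, it passes through $v^+$ and meets $y=y(v^-)$ in a semicircle that is dilated by $e^t$ and passes above $v^-$.

**The new surface is embedded for large $t$.** We check the possible intersections.

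*Old faces not containing $v$.* By openness of embeddedness, moving $v$ slightly creates no intersections among old faces. For the same reason, an old face not containing $v$ meets the convex hull of $u,u',B$ only inside $uu'$. It therefore meets the new faces only in common simplices.

*Remaining old faces containing $v$.* By (∗) these lie on the inner side of $y=y(v^-)$, and touch this plane only in $v^-$, $uv^-$ or $u'v^-$. The two cones and the new triangle lie on the other side, so they meet these faces only in common simplices. These old faces also lie in an arbitrarily thin cone about the upward ray from $v^-$. The compact polyhedron $B$ meets that ray only at $v^-$, so it meets a sufficiently thin cone only at $v^-$.

*New faces.* The union of $B$ with either cone is a small perturbation of a subcomplex of the embedded surface in Lemma 5.2(1). The two cones lie on opposite sides of $x=0$ and meet only at $v^\pm$. The triangle $uu'v^+$ meets $B$ only at $v^+$, by the thin-cone argument. All other vertices of $\Lambda$ lie strictly on one side of its plane, so it meets the cones only along $uv^+$ and $u'v^+$.

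By compactness, one value of $t$ works for all positions in $\mathcal N$ of all the caps attached so far.

**Property (∗) persists.** If $uu'v$ was assigned to $u$ or $u'$, assign $uu'v^+$ instead. Its plane is a small outward rotation of the old plane. So the old neighbours and $v^-$ lie on its inner side. The other vertices of $\Lambda$ lie on the same side as $v^-$.

For any other ideal vertex the assigned face is unchanged. New neighbours appear only if $v$ was a neighbour, and they are close to $v$.

**Angles.** As $t\to\infty$, the angle outside $B$ at each vertex of $\Lambda$ tends to that of the cone from $\infty$. At each previously finite vertex, the total angle tends to its former value. Faces at interior vertices of earlier caps are not changed.

Taking $t$ large at each step, we finish with a compact embedded surface. Its angles are exactly $2\pi$ inside the caps and arbitrarily close to $2\pi$ on their boundaries. Lemma 5.2(3) corrects the latter angles within $\mathcal N$. The corrections are independent of one another, because the boundary polygons do not move.

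The result is an origami embedding of a closed hyperbolic surface with $O(n)$ vertices. By choosing the genera of the caps we obtain every genus in $[g_j+n,\ g_j+2n]$.

Given a large $g$, put $j=\lfloor\frac12\log_2g\rfloor$, and take the largest $q$ with $g_j+n\le g$. Increasing $q$ by one increases $g_j+n$ by $(j+8)2^{j-1}$, which is at most $n$ for large $g$. So $g$ lies in the interval above, and
$$n\le\frac{8(g+2^j)}{j+8}=O(g/\log g).$$
Theorem A covers the finitely many remaining genera. ∎

## 6. Proof of Theorem C

We show that an origami with few creases gives a short description of the cover. In this section constants depend only on $X_0$.

Let $\Gamma_0$ be the 1-skeleton of a fixed geodesic triangulation of $X_0$, and let $\Gamma\subset X$ be its lift. The graph covering $\Gamma\to\Gamma_0$ determines $X\to X_0$.

By Magee, Naud and Puder [MNP], with probability tending to $1$ the cover is connected and its first nonzero Laplace eigenvalue is at least a positive constant. Assume this holds. Then, as in [Br], every set $A$ of vertices of $\Gamma$ satisfies
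$$|A|\,|A^c|\le Cn\cdot\#\{\text{edges from }A\text{ to }A^c\}.\tag{7}$$
To see this, lift a partition of unity subordinate to the open vertex stars, and apply the Poincaré inequality to its sum over $A$.

Suppose $S$ is an origami embedding of $X$ with at most $Kn$ edges, where $K$ is large. We call these edges *creases*.

**Step 1: most of the surface lies in a bounded ball.** By Crofton's formula, distance in $\mathbb H^3$ is a constant times the measure of the set of separating planes. Each plane partitions the vertices of $\Gamma$ according to their images. Integrating (7) over all planes, and using that $S$ is 1-Lipschitz, gives
$$\sum_{x,y}d(Sx,Sy)\le Cn^2 .$$
Hence there is a ball of constant radius $\rho$ containing the images of the 2-neighbourhoods of all but $n/4$ edges of $\Gamma$. Discard the exceptional edges, and centre the Klein model at this ball.

Each crease maps to a geodesic segment. So the total length of creases inside the ball is at most $2\rho Kn$.

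**Step 2: general position.** Move the vertices of $\Gamma_0$ independently and uniformly in small fixed discs, and lift the result. Choose a uniformly random vertical direction in the Klein model.

Each edge of $\Gamma$ now lies on a random geodesic whose law has bounded density with respect to the invariant measure. By Crofton's formula, the remaining edges have $O(Kn)$ crossings with creases in expectation. Similarly, the expected number of them that do any of the following is $O(K^{-2}\cdot Kn)$:

- pass within $K^{-2}$ of a vertex of the origami;
- end within $K^{-2}$ of a crease;
- cross a crease at an angle less than $K^{-2}$;
- meet a face whose plane makes an angle less than $K^{-2}$ with the vertical.

By Markov's inequality we can fix a choice for which all but $n/2$ edges of $\Gamma$ are *good*: they were not discarded, do none of these things, and cross at most $CK$ creases. We may also assume that no face is vertical.

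Project vertically, and put $w=K^{-5}$. A good edge becomes a path $q_0q_1\cdots q_{m+1}$, with $m\le CK$, through planar triangles $\Delta_0,\dots,\Delta_m$ of diameter at most $2$. Along the edge, the projection of each face has distortion $O(K^2)$. Therefore:

- for $1\le i\le m$, the point $q_i$ lies on the common side $e_i$ of $\Delta_{i-1}$ and $\Delta_i$, at distance at least $w$ from its ends;
- both adjacent segments of the path make angles at least $w$ with $e_i$;
- $\Delta_0$ and $\Delta_m$ contain the discs of radius $w$ about $q_0$ and $q_{m+1}$ respectively.

**Step 3: rerouting over a grid.** Take a generically translated square grid of mesh $K^{-20}$. It has $K^{O(1)}$ points in the unit disc. A *link* is a path on $S(X)$ that projects into a line through two of these grid points, and whose ends project to grid points.

Represent each endpoint of a good edge by the nearest point of its face that lies over a grid point. These displacements are tiny, so distinct vertices of $\Gamma$ have distinct representatives.

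We claim that the representatives of the ends of a good edge are joined by a chain of links with $O(K)$ straight segments in total.

Put $s=K^{-7}$. Divide $q_1,\dots,q_m$ into maximal runs $q_a,\dots,q_b$ in which consecutive distances are less than $s$. Within a run, consecutive sides $e_i,e_{i+1}$ share a vertex and so make an angle $O(s/w)$. All sides in the run therefore have directions within $O(Ks/w)=O(1/K)$ of one another. All points of the run lie within $O(Ks)\ll w$ of $q_a$.

Choose a row or column $L$ of the grid that passes within one mesh of $q_a$ and makes an angle at least $\pi/4$ with $e_a$. It crosses each of $e_a,\dots,e_b$ at distance at least $w/2$ from its ends.

The triangle $\Delta_{a-1}$ has a point at distance at least $sw/2$ from the line of $e_a$. This follows from maximality of the run and the angle bound, or from the disc about $q_0$ if $a=1$. By convexity, $\Delta_{a-1}$ contains a half-disc of radius $csw^2=cK^{-17}$ about $L\cap e_a$. It therefore contains a grid point of $L$. The same holds for $\Delta_b$.

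So a single link over $L$ leads from $\Delta_{a-1}$ to $\Delta_b$, with one segment in each face. Join successive links, and the two representatives, by straight segments within their common faces. These segments are links too, which proves the claim.

**Step 4: encoding.** The vertical plane over a line $L$ through two grid points meets $S(X)$ in disjoint simple closed polygons. This is where embeddedness is used.

Consider a link over $L$ with ends over $p$ and $p'$, possibly equal. Cut it at every point lying over $p$ or $p'$. There are at most two cuts per segment, so all the links together give $O(Kn)$ arcs.

Define the *type* of an arc to consist of $L$, $p$, $p'$, and the region containing the arc among those into which the vertical lines over $p,p'$ cut the plane. There are $K^{O(1)}$ types.

Distinct arcs of one type are disjoint, including their endpoints, because the polygons cross the vertical lines transversally. The arcs of one type therefore form a noncrossing matching of points on the boundary of a strip or half-plane. Such a matching is determined by writing an opening or closing bracket at each endpoint.

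List all arc endpoints, ordered by grid point and then by height. For each, record its grid point and the type and bracket of each arc ending there. If it represents a vertex of $\Gamma$, also record the image of that vertex in $\Gamma_0$. For each good edge at that vertex, record its image in $\Gamma_0$ and the sequence of types along its chain.

This is a word of length $O(Kn)$ in an alphabet of size $K^{O(1)}$. It determines all the matchings. At most one arc of a given type ends at a given point, so each chain can be followed to its other end. The word therefore determines the subgraph of good edges together with its map to $\Gamma_0$.

The at most $n/2$ missing edges can be supplied in at most $n^{n/2}$ ways. So at most $K^{CKn}n^{n/2}$ isomorphism classes of covers arise. Each comes from at most $n!$ homomorphisms.

Since $\pi_1X_0$ surjects onto a free group of rank two, there are at least $(n!)^2$ homomorphisms in all. The probability that $X$ satisfies (7) and has an origami with at most $Kn$ creases is thus at most
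$$K^{CKn}\,n^{n/2}/n!\,.$$
This tends to zero for $K=c\log n/\log\log n$ with $c$ small. A triangulation of $X$ with $v$ vertices has $3v+6n$ edges, and Theorem C follows. ∎
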